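# A short proof that the reduced Poisson algebra of a singular foliation is a Morita invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahari and Strobl attached a Poisson algebra to every singular foliation and proved that it is invariant under Hausdorff Morita equivalence. We give a short, self-contained proof that uses no Riemannian metrics and no flows. It does not use local finite generation either, so the theorem holds for all involutive modules of vector fields.

## 1. The theorem

### Definitions

Manifolds are Hausdorff and second countable, and all functions and maps are smooth.

An *involutive module* on $M$ is a $C^\infty(M)$-submodule $\mathcal F\subset\mathfrak X_c(M)$ closed under the Lie bracket. A *singular foliation* is a locally finitely generated involutive module [1]. For a submersion $\pi\colon P\to M$, the *pullback* $\pi^{-1}\mathcal F$ is the $C_c^\infty(P)$-span of the vector fields on $P$ that project to elements of $\mathcal F$. It is involutive, because brackets project to brackets.

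Following [2], call $(M_1,\mathcal F_1)$ and $(M_2,\mathcal F_2)$ *Hausdorff Morita equivalent* if there are surjective submersions $\pi_i\colon P\to M_i$ with connected fibres such that $\pi_1^{-1}\mathcal F_1=\pi_2^{-1}\mathcal F_2$.

For a set $S$ of functions on a manifold, $I=\langle S\rangle$ denotes the ideal of functions that are *locally* finite sums $\sum h_as_a$ with $s_a\in S$. We write $I_z$ for the ideal generated by $S$ in the ring of germs at $z$, and $f\in I_z$ when the germ of $f$ belongs to it. Thus $f\in I$ if and only if $f\in I_z$ for all $z$.

A vector field $X$ on $M$ defines the function $\overline X(p)=p(X)$ on $T^*M$. We take the canonical Poisson bracket with the sign for which $\{\overline X,\overline Y\}=\overline{[X,Y]}$. For an involutive module $\mathcal F$, put

$$
I=I_{\mathcal F}=\langle\,\overline X: X\in\mathcal F\,\rangle,\qquad
N(I)=\{f\in C^\infty(T^*M):\{f,I_z\}\subset I_z\text{ for all }z\}.
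$$

By the Leibniz rule, membership in $N(I)$ can be tested on generators of $I$. In particular $I\subset N(I)$. By the Jacobi and Leibniz identities, $N(I)$ is a Poisson algebra with Poisson ideal $I$. The *reduced Poisson algebra* is

$$A(\mathcal F)=N(I)/I .$$

This is the algebra defined by Nahari and Strobl [3], in the tradition of Dirac and of Śniatycki–Weinstein [4]. Indeed, their ideal sheaf consists of the $f\in C^\infty(U)$ such that $\rho f$ is a finite $C_c^\infty$-combination of the $\overline X$ for every $\rho\in C_c^\infty(U)$. This condition says exactly that $f\in I_z$ for all $z\in U$. In one direction, take $\rho=1$ near $z$. In the other, use a finite partition of unity on $\operatorname{supp}\rho$. So the ideals agree, and hence so do the normalizers.

### Statement

Given a submersion $\pi\colon P\to M$, call $F\in C^\infty(T^*P)$ a *lift* of $f\in C^\infty(T^*M)$ if

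$$F(p\circ d_w\pi)=f(p)\qquad\text{for all } w\in P,\ p\in T^*_{\pi(w)}M .$$

**Theorem.** *Let $\mathcal F$ be an involutive module on $M$, and let $\pi\colon P\to M$ be a surjective submersion with connected fibres. Sending the class of a function to the class of any lift defines an isomorphism of Poisson algebras*

$$\pi^\sharp\colon A(\mathcal F)\longrightarrow A(\pi^{-1}\mathcal F).$$

*Hence a Hausdorff Morita equivalence induces an isomorphism $(\pi_2^\sharp)^{-1}\pi_1^\sharp\colon A(\mathcal F_1)\to A(\mathcal F_2)$.*

### Previous work and what is new

Garmendia and Zambon [2] introduced Hausdorff Morita equivalence and showed that it preserves leaf spaces and isotropy Lie algebras, among other data. The invariance of $A(\mathcal F)$ for singular foliations is due to Nahari and Strobl [3, Theorem 3, restated as Theorem 6.10]. Theirs is the only proof I know.

They choose metrics making $\pi$ a Riemannian submersion, build from them a map $T^*P\to T^*M$, and analyse that map (Lemma 6.4, Corollary 6.5 and Lemma 6.6). Injectivity is their Lemma 6.11. The hard part is surjectivity, Lemma 6.12. It fixes a section and treats three cases. In the third, the section is moved by a chain of Hamiltonian flows, and the error is integrated along each flow. Two successive gluing arguments then remove the assumptions that a global section exists and that $\mathcal F$ is finitely generated.

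The proof below makes two simplifications.

1. **Uniqueness replaces transport.** A local solution of the surjectivity problem is unique as a germ modulo the ideal. By connectedness, a solution at one point of a fibre is therefore already a solution along the whole fibre. This removes the flows, the three cases and one of the two gluings.
2. **Lifts replace the map $T^*P\to T^*M$.** This removes the metrics and the lemmas about them, and makes it evident that the isomorphism is canonical.

The statement is also more general. For example, it covers the module of compactly supported vector fields on $\mathbb R$ that vanish on a half-line, which is not locally finitely generated.

I keep from [3] the reduction to one submersion, the submanifold $C$ and its coordinates, the use of a local section for injectivity, and the radial integral in a chart. The connectedness argument is the familiar one showing that a section of an inverse image sheaf is constant along a connected fibre. Sections 2 and 3 contain the whole proof and use only elementary facts about manifolds.

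## 2. Descent modulo an ideal

**Lemma.** *Let $q\colon C\to B$ be a submersion and $S\subset C^\infty(B)$ any set. Put $I=\langle S\rangle$ and $K=\langle q^*S\rangle$.*

**(a)** *For $f\in C^\infty(B)$ and $c\in C$, we have $q^*f\in K_c$ if and only if $f\in I_{q(c)}$.*

**(b)** *Suppose $q$ is surjective with connected fibres, and let $u\in C^\infty(C)$. Assume that around each $c\in C$ there are coordinates $(z,y)$, with $q(z,y)=z$, in which $\partial u/\partial y_j\in K_c$ for all $j$. Then $u-q^*f\in K$ for some $f\in C^\infty(B)$.*

*Proof.* (a) For "if", pull back a relation $f=\sum h_as_a$ by $q$. For "only if", pull back a relation $q^*f=\sum h_a\,q^*s_a$ by a local section of $q$ through $c$.

(b) For $f\in C^\infty(B)$, let

$$\Omega_f=\{c\in C: u-q^*f\in K_c\}.$$

This set is open, because an identity between germs holds on a neighbourhood. We must find $f$ with $\Omega_f=C$.

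*The sets $\Omega_f$ cover $C$.* Fix $c$ and translate the coordinates so that $y(c)=0$. On a neighbourhood $U\times D$ of $c$, with $D$ a ball about $0$, we have finite sums $\partial u/\partial y_j=\sum_a h_{ja}(z,y)\,s_a(z)$ with $s_a\in S$. Therefore

$$u(z,y)-u(z,0)=\sum_a s_a(z)\int_0^1\sum_j y_j\,h_{ja}(z,ty)\,dt .$$

So $c\in\Omega_f$ for any $f\in C^\infty(B)$ that agrees with $u(\cdot,0)$ near $q(c)$.

*Each $\Omega_f$ is a union of fibres.* Suppose $\Omega_f$ and $\Omega_g$ meet at a point $c$ of the fibre $q^{-1}(z)$. Then $q^*(f-g)\in K_c$, so $f-g\in I_z$ by (a). By (a) again, $q^*(f-g)\in K_{c'}$ for every $c'\in q^{-1}(z)$. Hence $\Omega_f$ and $\Omega_g$ have the same intersection with this fibre. The relatively open sets $\Omega_f\cap q^{-1}(z)$ thus cover the fibre and are pairwise equal or disjoint. Since the fibre is connected, each of them is empty or the whole fibre.

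*Gluing.* The open sets $q(\Omega_f)$ cover $B$. Choose a locally finite partition of unity $(\rho_i)$ on $B$ and functions $f_i$ with $\operatorname{supp}\rho_i\subset q(\Omega_{f_i})$. For $f=\sum_i\rho_if_i$ we have the locally finite sum

$$u-q^*f=\sum_i (q^*\rho_i)\,(u-q^*f_i).$$

At any point $c$, each term lies in $K_c$. Indeed, if $q(c)\in q(\Omega_{f_i})$, then $c\in\Omega_{f_i}$ by the previous step. Otherwise $q^*\rho_i$ vanishes near $c$. ∎

## 3. Proof of the theorem

Write $I=I_{\mathcal F}$ and $J=I_{\pi^{-1}\mathcal F}$. Let $C\subset T^*P$ be the annihilator of $\ker d\pi$. Its elements are uniquely of the form $p\circ d_w\pi$, so $C\cong P\times_MT^*M$. The map

$$q\colon C\to T^*M,\qquad q(p\circ d_w\pi)=p,$$

is a surjective submersion. Its fibres are copies of those of $\pi$, hence connected. We shall apply the Lemma to $q$, with $S=\{\overline X:X\in\mathcal F\}$ and $K=\langle q^*S\rangle$.

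A function $F$ lifts $f$ precisely when $F|_C=q^*f$. Every $f$ has a lift, because $C$ is a closed embedded submanifold. If a vector field $Y$ projects to $X$, then $\overline Y$ lifts $\overline X$. Every $X$ is the projection of some $Y$, since $TP\to\pi^*TM$ splits. By the definition of the pullback,

$$J=\langle\,\overline Y: Y\text{ projects to an element of }\mathcal F\,\rangle .$$

**Two facts in coordinates.** Take coordinates $(x,y)$ on $P$ with $\pi(x,y)=x$, and let $(\xi,\eta)$ be the conjugate momenta. Then $C=\{\eta=0\}$ and $q(x,y,\xi,0)=(x,\xi)$. The vector fields projecting to $X$ are locally those of the form $X+\sum b_j\partial_{y_j}$. So $J$ is locally generated by the $\eta_j$ (take $X=0$) and the functions $\overline X(x,\xi)$ with $X\in\mathcal F$.

First, for every $F\in C^\infty(T^*P)$,

$$F\in J\iff F|_C\in K. \tag{1}$$

For "$\Rightarrow$", set $\eta=0$. For "$\Leftarrow$", there is nothing to prove off $C$, where some $\eta_j$ is locally invertible. Near a point of $C$, the function $F(x,y,\xi,0)$ is a combination of the $\overline X(x,\xi)$ by assumption. The difference $F-F(x,y,\xi,0)$ is a combination of the $\eta_j$ by Taylor's formula.

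Second,

$$F,\,G\text{ lift }f,\,g\ \Longrightarrow\ \{F,G\}\text{ lifts }\{f,g\}. \tag{2}$$

Indeed, at $\eta=0$ the partial derivatives satisfy $F_x=f_x$, $F_\xi=f_\xi$ and $F_y=0$, and likewise for $G$. So the bracket $F_\xi\cdot G_x-F_x\cdot G_\xi+F_\eta\cdot G_y-F_y\cdot G_\eta$ equals $\{f,g\}(x,\xi)$ there.

**The map $\pi^\sharp$ is well defined and injective.** Let $F$ lift $f$. By (1), Lemma (a) and the surjectivity of $q$,

$$f\in I\iff F\in J. \tag{3}$$

If $Y$ projects to $X\in\mathcal F$, then $\{F,\overline Y\}$ lifts $\{f,\overline X\}$ by (2). Applying (3) to these pairs gives

$$f\in N(I)\iff F\in N(J). \tag{4}$$

Lifts respect constants, sums and products, and by (2) they respect brackets. So (3) and (4) show that $\pi^\sharp$ is a well-defined injective homomorphism of Poisson algebras.

**It is surjective.** Let $G\in N(J)$. At each $c\in C$,

$$\partial G/\partial y_j=\{\eta_j,G\}\in J_c .$$

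Setting $\eta=0$ shows that $u=G|_C$ satisfies the hypothesis of Lemma (b). So $G|_C-q^*f\in K$ for some $f$. Let $F$ be a lift of $f$. By (1), $G-F\in J\subset N(J)$. Hence $F\in N(J)$, and $f\in N(I)$ by (4). Thus $\pi^\sharp[f]=[F]=[G]$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Arbitrary submersions.** Statements (1) and (2), and the implications "$\Rightarrow$" in (3) and (4), use neither surjectivity nor connectedness. So $\pi^\sharp$ is a Poisson homomorphism for every submersion $\pi$. A lift of a lift is a lift by the chain rule, so $(\pi\circ\pi')^\sharp=\pi'^\sharp\circ\pi^\sharp$. Connected fibres cannot be dropped from the theorem: for $M\sqcup M\to M$, the map $\pi^\sharp$ is the diagonal $A(\mathcal F)\to A(\mathcal F)\times A(\mathcal F)$.

**The Riemannian functor.** The same facts give a short proof of [3, Theorem 6.9]. In that paper, a singular foliation $\mathcal F$ on $(M,g)$ is called *Riemannian* if $\mathcal L_Xg\in\Omega^1(M)\odot g_\flat(\mathcal F)$ for all $X\in\mathcal F$. Put $H_g(p)=\frac12|p|_g^2$. For a Riemannian submersion $\pi\colon(P,h)\to(M,g)$, put $\varphi_\pi=g_\flat\circ d\pi\circ h_\flat^{-1}$. Their result says that $(M,g,\mathcal F)\mapsto(T^*M,I,H_g)$ and $\pi\mapsto\varphi_\pi$ define a functor to dynamical $\mathcal I$-Poisson manifolds. Written out, with $I$ and $J$ as above, it reads as follows.

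**Proposition** (Nahari–Strobl). *For a singular Riemannian foliation, the sheaf with stalks $I_z$ is locally finitely generated, and $H_g\in N(I)$. The maps $\varphi_\pi$ respect identities and composition, and satisfy*

$$\varphi_\pi^*I\subset J,\qquad \varphi_\pi^*N(I)\subset N(J),\qquad \varphi_\pi^*H_g-H_h\in J,$$

$$\{\varphi_\pi^*f_1,\varphi_\pi^*f_2\}-\varphi_\pi^*\{f_1,f_2\}\in J\quad\text{for all }f_1,f_2\in N(I).$$

*Proof.* If $X_1,\dots,X_r$ generate $\mathcal F$ over $U$, then the $\overline{X_a}$ generate $I_z$ for every $z\in T^*U$. By a partition of unity, they generate the sections over every open subset of $T^*U$.

With $v=g_\flat^{-1}p$, we have $\{\overline X,H_g\}(p)=-\frac12(\mathcal L_Xg)(v,v)$. Each term $\omega\odot g_\flat X'$ of $\mathcal L_Xg$ contributes a smooth multiple of $\overline{X'}$, so $H_g\in N(I)$.

Identities and composition are respected by the chain rule. Finally, $h_\flat^{-1}(p\circ d_w\pi)$ is the horizontal lift of $g_\flat^{-1}p$. Hence $\varphi_\pi|_C=q$ and $H_h|_C=q^*H_g$. In other words, $\varphi_\pi^*f$ lifts $f$, and $H_h$ lifts $H_g$. The four displayed conditions now follow from (2) and the forward implications in (3) and (4). ∎
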